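\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}^2}
\def\bCP{\overline{\mathbb{CP}}{}^2}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\bN{\overline{N}}
\def\hD{\widehat{D}}
\def\gr{\operatorname{gr}}
\def\ind{\operatorname{ind}}
\def\Ind{\operatorname{Ind}}
\def\im{\operatorname{Im}}

\begin{document}

\title[A Floer homology of rank one]{A Floer homology of rank one for\\ 2-torsion instanton invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We twist the framed instanton complex of a homology 3-sphere by the Stiefel--Whitney classes of real Dirac index bundles. The resulting Floer homology gives a gluing formula for 2-torsion instanton invariants in every degree, with any number of split surfaces and no condition on the two pieces. We then calculate this Floer homology for all homology 3-spheres: it always has rank one. As a corollary, there is a spectral sequence from framed instanton homology with $\Z_2$ coefficients whose limit is one-dimensional.
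\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gluing theory of 2-torsion instanton invariants. We construct a Floer homology in which these invariants can be glued in all degrees, and we calculate it for every homology 3-sphere.

When a 4-manifold is cut along a homology 3-sphere $Y$, its Donaldson invariants are recovered from relative invariants in the instanton homology of $Y$ \cite{D2}. The trivial connection on $Y$ does not enter that formula. R. Fintushel and R. Stern \cite{FS} used a torsion class $u_1$, found by S. K. Donaldson \cite{D1}, to define invariants of spin 4-manifolds which behave differently. S. Akbulut, T. Mrowka and Y. Ruan \cite{AMR} extended the class to non-spin manifolds, and H. Sasahira \cite{S1} extended the invariants.

We recall Sasahira's invariant. Let $X$ be a closed, oriented, simply connected, non-spin 4-manifold with $b^+$ positive and even. Let $P$ be a $U(2)$-bundle with $w_2(P)=w_2(X)$, $c_2(P)$ even and $\dim M_P=2d+1$. Classes $x_1,\dots,x_d\in H_2(X;\Z)$ of even self-intersection cut $M_P$ down to a closed 1-manifold $\Gamma$, and
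\[
\Psi_X^{u_1}(x_1,\dots,x_d)=\langle u_1,[\Gamma]\rangle\in\Z_2 .
\]
Here $u_1$ is $w_1$ of the determinant line bundle of the real Dirac operators.

In \cite{S2}, Sasahira proved a gluing formula for $\Psi_X^{u_1}$ along $Y$, using groups $I_*^{(a)}(Y;\gamma)$ which involve a loop $\gamma$ in $Y$. Both pieces of $X$ are assumed to be simply connected and non-spin. Exactly one surface may cross $Y$, and its two halves must have odd self-intersection. That the relative invariants depend only on the homology classes of these halves is left conditional on a conjecture, and the groups are not calculated for general $Y$. A version for lens spaces appears in \cite{S3}.

\vspace{2mm}

We will define graded $\Z_2$-vector spaces $\cI(Y)$, where $Y$ is a homology 3-sphere or is empty. Each graded piece of $\cI(\emptyset)$ is the space $\Z_2((U))$ of Laurent series, in which the exponent records the instanton number. A connected cobordism $W$ from $Y_0$ to $Y_1$ with $H_1(W;\Z)=0$ gives maps
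\[
\Phi_W(x_1,\dots,x_m):\cI(Y_0)\longrightarrow\cI(Y_1),
\]
which are symmetric and multilinear in $x_i\in H_2(W;\Z)$. They involve some auxiliary choices, including a shift of degree, which are specified below. For a sequence of classes $(x_i)$ we write $x_J$ for the subsequence indexed by $J$.

\begin{theorem}\label{thm glue}
Let $X,P,x_1,\dots,x_d$ be as above, and let $X=X_0\cup_Y X_1$ be any decomposition along a homology 3-sphere. Choose a class $x_0$ of odd self-intersection, and write $x_i=x_i'+x_i''$ with $x_i'\in H_2(X_0;\Z)$ and $x_i''\in H_2(X_1;\Z)$. Then
\[
\Psi_X^{u_1}(x_1,\dots,x_d)=\sum_{J\subset\{0,\dots,d\}}
\Big[\,\Phi_{X_1}(x''_{J^c})\,\Phi_{X_0}(x'_J)\,\mathbf 1\,\Big]_P .
\]
Here $\mathbf 1\in\cI(\emptyset)$ is a fixed generator, and $[\ ]_P$ is the coefficient corresponding to the instanton number of $P$.
\end{theorem}

Thus all of the restrictions mentioned above are removed. Our main result calculates the groups in which the gluing takes place.

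\begin{theorem}\label{thm main}
Let $W$ be a connected cobordism with $H_1(W;\Z)=0$, each of whose two ends is a homology 3-sphere or is empty. Let $m\le b_2(W)$. Then $\Phi_W(x_1,\dots,x_m)$ is an isomorphism if the $x_i$ reduce to a basis of $H_2(W;\Z_2)$, and is zero otherwise.

In particular, for every homology 3-sphere $Y$, every filling with $H_1=0$ gives an isomorphism $\cI(\emptyset)\cong\cI(Y)$.
\end{theorem}

The complex defining $\cI(Y)$ is a filtered deformation of the complex which computes the $\Z_8$-graded framed instanton homology $\widetilde I_*(Y;\Z_2)$ of \cite{ME}. The latter group can be arbitrarily large, so the deformation cancels almost everything.

\begin{corollary}\label{cor ss}
For every homology 3-sphere $Y$ there is a spectral sequence converging to $\cI(Y)$, which is $8$-periodic in the filtration degree $p$. In each total degree,
\[
E^2_p\cong\widetilde I_p(Y;\Z_2),\qquad \sum_{p\bmod 8}\dim E^\infty_p=1 .
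\]
\end{corollary}

The proofs rest on two observations.
\begin{itemize}
\item A bubble raises the index of the real Dirac operator by only one. After cutting down by a Stiefel--Whitney class of any degree, bubbling still has codimension three. So the whole total class can be used in the differential.
\item In the twisted theory, surgery on a null-homologous loop does not change a cobordism map, once the two new homology classes are inserted. Applied to $Y\times[0,1]$, this factors an isomorphism of $\cI(Y)$ through $S^3$.
\end{itemize}

Several ingredients are borrowed. The use of Dirac operators over instanton moduli spaces goes back to \cite{D1,PT}. Twisting a Floer complex by an index bundle, using projective spaces, is modelled on the coupled Morse homology of \cite{KM1}; see also \cite{La}. Framed complexes are developed in \cite{AB,D2,ME}, and we use the cascades of \cite{Fra}. Our calculation for $\CP$ is a framed form of the calculation on the gluing parameter in \cite{S2}. Stretching along $S^1\times S^2$ is familiar from work on Floer's exact triangle. For other recent uses of mod 2 instanton homology, see \cite{Fr,DLM}.

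We treat only integral homology spheres. Our groups are different from those of \cite{S2}, and we do not claim to calculate the latter.

In Section \ref{s moduli} we recall the standard facts about instantons and study the Dirac operators. In Section \ref{s floer} we construct the Floer homology and prove Theorem \ref{thm glue}. Theorem \ref{thm main} and Corollary \ref{cor ss} are proved in Section \ref{s calc}.

\section{Moduli spaces and Dirac operators}\label{s moduli}

\subsection{Framed moduli spaces}

From now on, a cobordism is one of the kind described in Theorem \ref{thm main}. We call it \emph{good} in the following cases:
\begin{itemize}
\item it is a product $Y\times[0,1]$ or a ball;
\item it has $b^+\ge2$ and contains an immersed sphere whose homology class has odd square.
\end{itemize}
We attach cylindrical ends to $W$. We fix an embedded arc joining the two ends, which is a vertical line $\{y\}\times\R$ over each of them. If an end is empty, the arc stops at an interior point. On a cylinder $Y\times\R$ the arc is the vertical line.

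Choose a spin-c structure on $W$, with spinor bundles $S^\pm$. Choose a Hermitian rank-two bundle $E$, trivialized on the ends, with $\det E=(\det S^+)^{-1}$. We fix dual connections on these two line bundles, and use only gauge transformations of determinant one. The bundles $S^\pm\otimes E$ have real structures, so a connection $A$ on $E$ gives a real Dirac operator $D_A$. The central curvatures cancel in its Weitzenb\"ock formula. Thus
\begin{equation}\label{eq W}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14\operatorname{scal}+F_A^+,
\end{equation}
where $F_A^+$ denotes the action of the trace-free self-dual curvature.

On a homology 3-sphere $Y$, choose a metric and a small generic holonomy perturbation of the Chern--Simons functional. An \emph{object} $\alpha$ is a critical point modulo gauge transformations of degree zero. Its frames at the base point, modulo its stabilizer, form an orbit $O_\alpha$. This is $SO(3)$ if $\alpha$ is irreducible and a point if $\alpha$ is trivial. Objects have a Floer degree $\delta(\alpha)\in\Z$, and there are finitely many in each degree. The objects of the empty 3-manifold are the integers $k$. For these, $O_k$ is a point, $\delta(k)=8k$, and there are no trajectories. The integer $k$ raises the instanton number of $E$ by $k$ at an incoming end, and lowers it by $k$ at an outgoing end.

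A \emph{framed instanton} is a solution of the perturbed ASD equation together with a parallel frame of $E$ along the arc, with prescribed determinant. It has trivial stabilizer. Let $N_W(\alpha,\beta)$ be the moduli space of framed instantons on $W$ with limits $\alpha,\beta$. Let $N_Y(\alpha,\beta)$ be the space of non-constant ones on $Y\times\R$, modulo translation. Both have equivariant evaluation maps $e_0,e_1$ to $O_\alpha,O_\beta$. We have
\[
\dim N_Y(\alpha,\beta)=\delta(\alpha)-\delta(\beta)+\dim O_\alpha-1,
\]
and the same formula holds for $N_W$ with $-1$ replaced by a constant depending on $W$ and $E$.

We use the following standard facts for cylinders and good cobordisms. See \cite[Chapters 4 and 5]{D2}, \cite[Section 3]{KM2}, and \cite{ME} for the framed versions.

\begin{enumerate}
\item[(F1)] For generic metrics and perturbations, and for generic paths of them, all moduli spaces are regular. The only reducible solutions are the trivial connections on cylinders, products and balls, and these are regular as framed solutions. The term $F_A^+$ is uniformly bounded. Non-constant trajectories on $Y\times\R$ strictly lower $\delta$.

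\item[(F2)] A sequence with fixed limits $\alpha,\beta$ has a subsequence converging to a broken instanton with finitely many bubble points. The convergence is in $L^p_1$, $p>4$, on compact sets missing the bubbles. On the ends and on the intervening necks the connections decay exponentially to objects.

\item[(F3)] Near a once-broken framed instanton without bubbles, the compactified moduli space is homeomorphic to the product of $[0,1)$ with an open subset of the fibre product $N(\alpha,\alpha')\times_{O_{\alpha'}}N(\alpha',\beta)$. The evaluation maps are continuous there.
\end{enumerate}
Facts (F2) and (F3) also hold for a family of metrics stretching $W$ along a homology 3-sphere.

\subsection{Compactifications}

An \emph{ideal} framed instanton is a triple $(A,Z,f)$. Here $Z$ is an unordered set of $l$ bubble points, counted with multiplicity, and $A$ is an instanton whose instanton number is lower by $l$. The frame $f$ is parallel on each component of the complement of $Z$ in the arc. Thus it may jump at a bubble. On a cylinder, $A$ is allowed to be constant if $l>0$.

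Let $\bN(\alpha,\beta)$ be the space of broken ideal framed instantons, with frames matching in the intermediate orbits. We use the convergence in (F2), together with convergence of the frames away from the bubbles. This space is compact, by (F2) and the compactness of $SU(2)$. Its topology is generated by countably many functions of the energy densities and of the restrictions to compact sets, the cylindrical pieces being centred by means of their energy densities. Hence it is metrizable. Its broken points form the closed set
\[
\bigcup_{\alpha'}\ \bN(\alpha,\alpha')\times_{O_{\alpha'}}\bN(\alpha',\beta).
\]

Take closed oriented surfaces $\Sigma_1,\dots,\Sigma_m$ in $W$. We suppose that they are pairwise transverse, have no triple points, and miss the arc. Stratify the unbroken points by the multiplicities of the bubbles, and by their positions relative to the surfaces and the arc. The strata are smooth manifolds. They can be ordered so that the frontier of each lies in earlier strata or among the broken points.

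A bubble in the interior of the arc has one parameter for its position and three for the jump of the frame. So it has four parameters, just as a general bubble does. A bubble lying on $j\le2$ surfaces has $4-2j$ parameters. Consequently, a stratum with $l$ bubbles which meet $j$ of the surfaces has dimension at most
\begin{equation}\label{eq strata}
\dim N(\alpha,\beta)-4l-2j .
\end{equation}

Let $U_i\subset\bN(\alpha,\beta)$ be the open set where no bubble lies on $\Sigma_i$. Since the stabilizers are trivial, the determinant line bundle of the twisted $\bar\partial$ operators on $\Sigma_i$ gives a line bundle $\cL_i\to U_i$, whatever the parity of $\Sigma_i$. Its first Chern class is $\mu(\Sigma_i)=c_2(\mathbb E)/[\Sigma_i]$, where $\mathbb E$ is the universal bundle \cite[Section 5.2]{DK}.

\subsection{Dirac operators}

Choose a small $\epsilon$ such that the three-dimensional Dirac operator of every object, minus $\epsilon$, is invertible. We include the corresponding zeroth order term in $D_A$ on ends and necks modelled on $Y$.

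For $\xi\in\bN(\alpha,\beta)$, let $H_\xi^\pm$ be the direct sum of the spaces of real $L^2$ spinors on the pieces of $\xi$. Let $D_\xi$ be the direct sum of the Dirac operators, with domain $L^2_1$. If $\xi$ has $l$ bubbles, the index theorem gives
\begin{equation}\label{eq index}
\ind D_\xi=n(\alpha,\beta)+l,\qquad
n(\alpha,\beta)=-\tfrac18\big(\delta(\alpha)-\delta(\beta)\big)+O(1).
\end{equation}
The number $n$ is additive under breaking.

Suppose that $\xi_\nu\to\xi$. We say that $\phi_\nu\in H^\pm_{\xi_\nu}$ \emph{converges strongly} to $\phi\in H^\pm_\xi$ if it converges in $L^2$ on compact sets missing the bubbles, and $\|\phi_\nu\|\to\|\phi\|$. The frames make the identifications of bundles used here asymptotically unique. By the slice theorem, a spinor with compact support away from the bubbles of $\xi$ extends to a strongly continuous section near $\xi$. Thus $H^\pm$ are continuous fields of Hilbert spaces, and so are the spaces of Hilbert--Schmidt operators between them. A continuous section of such a field extends from any closed subset \cite[Section 10.1]{Di}.

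\begin{lemma}\label{lem spinor}
Suppose that $\xi_\nu\to\xi$, that $\|\phi_\nu\|$ is bounded, and that $D_{\xi_\nu}\phi_\nu$ converges strongly to $\eta$. Then a subsequence of $\phi_\nu$ converges strongly to some $\phi\in L^2_1$ with $D_\xi\phi=\eta$.
\end{lemma}

\begin{proof}
By (\ref{eq W}) and (F1), the $L^2$ norms of the covariant derivatives of $\phi_\nu$ are bounded. The Kato and Sobolev inequalities bound $\phi_\nu$ in $L^4$ on compact sets, including neighbourhoods of the bubbles. So no $L^2$ mass concentrates at a bubble. Away from the bubbles, Rellich's theorem gives a convergent subsequence. Its limit lies in $L^2_1$ across the bubbles, since points have capacity zero, and it solves the equation.

Far out on the necks and ends, the connections are uniformly close to objects. For a cut-off function $\chi$ supported there, we therefore have $\|\chi\phi_\nu\|\le C\|D(\chi\phi_\nu)\|$. We may take $d\chi$ as small as we like. Since $D\phi_\nu$ converges strongly, the mass of $\phi_\nu$ in these regions is uniformly small.
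\end{proof}

\subsection{Admissible data}

Fix a large integer $K$, the same for all 3-manifolds under consideration, and a large integer $r_W$ for each cobordism. Put
\[
r(\alpha,\beta)=K\big(\delta(\alpha)-\delta(\beta)\big)+r_W,\qquad
q(\alpha,\beta)=r(\alpha,\beta)+n(\alpha,\beta),
\]
with $r_W=0$ on a cylinder. Both numbers are additive under breaking. By (\ref{eq index}), we can choose the constants so that $q\ge0$ and $r>\dim N(\alpha,\beta)+1$ whenever $\bN(\alpha,\beta)$ is non-empty. When cobordisms are composed, we add their constants $r_W$.

\begin{definition}
\emph{Admissible data} consist of the following, for each $\bN(\alpha,\beta)$.
\begin{enumerate}
\item A continuous family of Hilbert--Schmidt operators $\Theta_\xi:H_\xi^+\to H_\xi^-\oplus\R^q$ such that $\hD_\xi=(D_\xi,0)+\Theta_\xi$ is injective.
\item Continuous sections $\psi_j$ of $H^-\oplus\R^q$, for $j\in\Z$.
\item On a cobordism, continuous sections $s_i$ of $\cL_i$ over $U_i$.
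\end{enumerate}
At a broken point, we require $\Theta$ and $\psi_j$ to be the direct sums of those of the pieces, and $s_i$ to be the section on the piece containing $\Sigma_i$.
\end{definition}

Let $Q_\xi$ be the cokernel of $\hD_\xi$. It has dimension $r-l$ if $\xi$ has $l$ bubbles.

\begin{lemma}\label{lem closed}
If $\eta_\nu\in\im\hD_{\xi_\nu}$ converges strongly to $\eta$, then $\eta\in\im\hD_\xi$. On the set of all points with exactly $l$ bubbles, broken or not, $Q$ is a vector bundle and the $\psi_j$ induce continuous sections of it.
\end{lemma}

\begin{proof}
If $\phi_\nu$ is bounded, then $\Theta\phi_\nu$ has a strongly convergent subsequence. So Lemma \ref{lem spinor} also holds for $\hD$. Injectivity then gives a uniform estimate $\|\phi\|\le C\|\hD_\xi\phi\|$, by contradiction. The first assertion follows.

Choose $r-l$ continuous sections which give a basis of $Q_\xi$. By the first assertion they remain independent in the nearby cokernels. They are therefore a basis at nearby points with $l$ bubbles. The first assertion also shows that the coordinates of a continuous section in this basis are continuous.
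\end{proof}

\section{Floer homology and the gluing formula}\label{s floer}

\subsection{The complex}

Let $B$ be the projective space of finitely supported real sequences $(v_j)_{j\in\Z}$, with the flow $v_j\mapsto e^{-jt}v_j$. Its fixed points are the coordinate lines, indexed by $\Z$. The points flowing from $j$ to $j'$ form a dense open subset of a projective space of dimension $j-j'$. For $v\in B$, the expression $\psi(v)=\sum v_j\psi_j$ defines a section of $Q\otimes\mathcal O(1)$.

On each irreducible orbit $O_\alpha$, choose a Morse--Smale flow with four critical points, and translate it by a generic element of $SO(3)$. The elements are chosen independently for different objects. Give $O_\alpha\times B$ the product flow. A \emph{generator} is a fixed point $a=(\alpha,o,j)$ of this flow. Put
\[
p(a)=\delta(\alpha)+\ind(o),\qquad \gr(a)=p(a)+j-K\delta(\alpha).
\]
Let $C_n(Y)$ be the space of possibly infinite $\Z_2$-combinations of generators of degree $n$ on which $\delta$ is bounded above. In particular, $C_n(\emptyset)=\Z_2((U))$. We write $\mathbf 1$ for the generator of $C(\emptyset)$ with $k=j=0$.

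A \emph{cascade} from $a$ to $b$ is a sequence $(\xi_1,v_1),\dots,(\xi_k,v_k)$, with $\xi_i\in N(\alpha_{i-1},\alpha_i)$ and $v_i\in B$, satisfying the following conditions.
\begin{itemize}
\item The point $(e_0\xi_1,v_1)$ flows out of $a$, and $(e_1\xi_k,v_k)$ flows into $b$.
\item The point $(e_1\xi_i,v_i)$ flows in positive time to $(e_0\xi_{i+1},v_{i+1})$.
\item For each $i$, the section $\psi(v_i)$ vanishes in $Q_{\xi_i}$. On a cobordism piece, the sections $s_1,\dots,s_m$ also vanish.
\end{itemize}
For $k=0$, a cascade means a flow line. We also consider \emph{ideal cascades}, whose pieces may have bubbles. For these, the equation $s_i=0$ is imposed only on $U_i$.

The cascades on $Y$ have expected dimension $\gr(a)-\gr(b)-1$. Counting the zero-dimensional spaces mod 2 defines a map $\partial$. Counting cascades with one piece on a good cobordism $W$ defines a map
\[
\Phi_W(\Sigma_1,\dots,\Sigma_m):C(Y_0)\longrightarrow C(Y_1).
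\]
Since $\delta(\beta)-\delta(\alpha)$ is bounded above on non-empty moduli spaces, these maps are defined on the completed groups.

Only countably many cobordisms and families will be needed at a time. We make the choices generic for all of them. Each end carries its own choices of flows and data, even when the two ends are the same 3-manifold. These choices are suppressed in the notation.

\begin{proposition}\label{prop complex}
Generic admissible data exist, and the above counts are finite. Moreover:
\begin{enumerate}
\item $\partial\circ\partial=0$, and $\Phi_W$ is a chain map.
\item Up to chain homotopy, $\Phi_W$ is independent of the metric, the perturbation and the data on $W$, for fixed choices on the ends.
\item Suppose that $W=W_0\cup_Y W_1$, that these three cobordisms are good, and that $z_i$ is a list of surfaces in $W_i$. Then $\Phi_W(z_0,z_1)$ is chain homotopic to $\Phi_{W_1}(z_1)\circ\Phi_{W_0}(z_0)$.
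\end{enumerate}
\end{proposition}

\begin{proof}
First forget the equations involving $\psi$ and $s_i$. For each sequence of objects and strata, the remaining conditions define an ambient space. These spaces are manifolds. Indeed, $e_0$ is equivariant, and hence a submersion on every stratum, so the matching conditions are transverse when imposed from left to right. The last condition is transverse because the flow on the last orbit is a generic translate. The same applies if some of the flow times are zero.

We choose the data by induction on $\delta(\alpha)-\delta(\beta)$, first on cylinders, then on cobordisms, and then on families. At each step the data are already given at the broken points. We extend them over the remaining strata in order. On reaching a stratum, we take a continuous extension and perturb it by an amount which tends to zero at the frontier.

Among Fredholm operators of index $-(r-l)$, the non-injective ones have codimension $r-l+1$. This exceeds the dimension of the stratum, by (\ref{eq strata}) and the choice of $r$. So locally finite perturbations of finite rank make $\hD$ injective. Next give $Q$ and $\cL_i$ smooth structures on the stratum, and make $\psi_j$ and $s_i$ smooth and generic. By Sard's theorem, we can arrange that in each ambient space every subcollection of the equations is transverse. The induction applies because a given pair of objects occurs at most once in a cascade.

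Consider an ideal cascade with $l$ bubbles, which meet $j$ of the surfaces. By (\ref{eq strata}), its ambient space has lost at least $4l+2j$ dimensions. We have dropped $2j$ real equations coming from the $s_i$, and the rank of $Q$ has fallen by $l$. So these cascades lie in a manifold of dimension at most
\begin{equation}\label{eq codim}
(\text{expected dimension})-3l .
\end{equation}
Each breaking, and each flow time equal to zero, lowers the dimension by one more.

The points $v_i$ stay in a fixed finite-dimensional projective space. By (F2) and Lemma \ref{lem closed}, a sequence of cascades therefore has a subsequence converging to a broken ideal cascade. It follows from (\ref{eq codim}) that the zero-dimensional spaces are finite. It also follows that a one-dimensional space has only three kinds of ends:
\begin{enumerate}
\item[(i)] one flow line breaks at a generator;
\item[(ii)] one flow time becomes zero;
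\item[(iii)] one instanton breaks, without bubbles.
\end{enumerate}
The limits of types (ii) and (iii) form the same finite set. Each limit of type (i) or (ii) accounts for one end, by finite-dimensional Morse theory.

Near a limit of type (iii), fact (F3) and Lemma \ref{lem closed} express the cascades as the zeros of a continuous map $D^N\times[0,1)\to\R^N$, for some $N$. Its restriction to $D^N\times\{0\}$ has a single non-degenerate zero. By homotopy invariance of the degree, a small cross-section contains an odd number of cascades. Hence the ends of types (ii) and (iii) cancel, and the number of ends of type (i) is even. This proves (1).

For (2), use a path of metrics and perturbations, and extend the data from its endpoints. Cascades with a piece in this family define a map $H$. The same count of ends shows that $\partial H+H\partial$ is the sum of the maps at the endpoints.

For (3), use the family with neck lengths $T\in[T_0,\infty]$, with direct sum data at $T=\infty$. Let $H$ count the cascades which have either one piece in this family, or one piece on each of $W_0$ and $W_1$. The face $T=\infty$ is then a breaking of type (iii). The ends of type (i) give $\partial H+H\partial+\Phi_{W_1}\Phi_{W_0}$, and the face $T=T_0$ gives $\Phi_W$.
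\end{proof}

\begin{definition}
$\cI(Y):=H_*(C(Y),\partial)$.
\end{definition}

From now on $\Phi_W$ denotes the induced map on homology. It depends on $E$, on the arc and on $r_W$. The statements below hold for any $E$, any arc and all large $r_W$. When two maps are compared, these choices are understood to correspond.

\subsection{Relative invariants}

\begin{lemma}\label{lem linear}
The map $\Phi_W(\Sigma_1,\dots,\Sigma_m)$ depends only on the homology classes of the surfaces, and is symmetric and multilinear in them.
\end{lemma}

\begin{proof}
Symmetry is clear. Suppose that $[\Sigma_1]=[\Sigma']+[\Sigma'']$. Choose a smooth 3-chain $\Pi$ realizing this relation, in general position with respect to the arc and the other surfaces. Let $U_\Pi$ be the set where no bubble lies on $\Pi$.

Over $U_\Pi$, the bundles $\cL_1$ and $\cL'\otimes\cL''$ are pulled back from the classifying space of the gauge group of a neighbourhood of $\Pi$. The classifying maps can be chosen compatibly with breaking, since the choices are contractible. On the classifying space the two bundles have the same first Chern class. We may thus identify them, compatibly with breaking, and join $s_1$ to $s'\otimes s''$ by a generic path of sections over $U_\Pi$.

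Refine the strata using $\Pi$, and drop this equation off $U_\Pi$. A bubble on $\Pi$ contributes at most five to the sum of its number of parameters and the number of real equations which it removes from the surfaces. The possibilities in the interior of $\Pi$ are $3+2$ at a general point, $1+4$ on another surface, and $3+2$ on the arc. Hence (\ref{eq codim}) holds with $2l$ in place of $3l$. This still excludes bubbles in dimensions zero and one, so we obtain a chain homotopy. Finally, the zero set of $s'\otimes s''$ is the union of those of $s'$ and $s''$.
\end{proof}

\begin{lemma}\label{lem product}
Let $W$ be a ball, or a product with the same metric and perturbation at both ends. Then $\Phi_W$, with no surfaces, is induced by an isomorphism of chain complexes. In particular $\partial=0$ on $C(S^3)$, and $\cI(S^3)\cong\cI(\emptyset)$.
\end{lemma}

\begin{proof}
On a product use the translation-invariant equation, and on a ball use the standard metric. Label the objects so that the constant solutions, or the trivial connection, go from $\alpha$ to $\alpha$. Every other cascade lowers $\delta$.

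On $N_W(\alpha,\alpha)=O_\alpha$ the Dirac operator is invertible, so $Q$ is stably trivial. The Euler class of $Q\otimes\mathcal O(1)$ is therefore a power of the hyperplane class of $B$. The Morse complex of $O_\alpha\times B$ has zero differential mod 2, and the diagonal block of $\Phi_W$ is a shift of $j$. Thus $\Phi_W$ is triangular with invertible diagonal blocks. It is invertible on the completed groups.
\end{proof}

\subsection{Connected sums and surgeries}

The next proposition is the key to the calculation. In it, $z$ denotes a list of classes represented by surfaces in $W$ which miss the regions being modified. These regions also miss the arc.

\begin{proposition}\label{prop cap}
Let $W$ be good.
\begin{enumerate}
\item Let $W'$ be a connected sum of $W$ with $k$ copies of $\CP$ or $\bCP$, with generators $h_1,\dots,h_k$. Suppose that $W'$ is good. Then
\[
\Phi_{W'}(z,h_1,\dots,h_k)=\Phi_W(z).
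\]
If $k=1$, then $\Phi_{W'}(z)=0$.
\item Suppose that $b^+(W)\ge2$. Let $W'$ be obtained by replacing a neighbourhood $S^1\times D^3$ of a loop with $D^2\times S^2$. Put $S=\{0\}\times S^2$, and let $\Sigma$ be a closed surface meeting $D^2\times S^2$ in $D^2\times\{\mathrm{pt}\}$. Then
\[
\Phi_{W'}(z,S,\Sigma)=\Phi_W(z).
\]
\end{enumerate}
\end{proposition}

We will compare both sides with the complement $W^\circ$ of the balls, or of $S^1\times D^3$. Give $W^\circ$ additional cylindrical ends, with the standard metric on $S^3$ or $S^1\times S^2$.

We need the versions of (F1)--(F3) for these ends; see \cite[Section 7.2]{DK} and \cite{MMR,T}. The framed flat connections on $S^1\times S^2$ are parametrized by their holonomy $g\in SU(2)$, and they all have Chern--Simons invariant zero. Instantons of finite energy converge exponentially to such limits. The framed moduli spaces of $W^\circ$ have the same dimensions as those of $W$. The loci where $g=\pm1$ have dimension three less. When the neck is stretched, sequences converge to broken ideal instantons with matching limits. Near a regular point of the fibre product with $g\ne\pm1$, gluing identifies the moduli space for a long neck with that fibre product.

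We fill the additional ends by the \emph{caps} $R$ in the following table. Each has a generic metric of positive scalar curvature with a cylindrical end. The table lists an instanton number $\kappa_R$, and the moduli space $N_R$ with this instanton number, framed at infinity and with a fixed generic limit. By (\ref{eq W}), the Dirac operators on the caps are injective. Their cokernels form a bundle $Q_R$, whose rank is given by the index theorem.
\[
\begin{array}{c|c|c|c|c}
R&\kappa_R&N_R&\operatorname{rank}Q_R&\text{surfaces}\\ \hline
D^4,\ S^1\times D^3&0&\text{a point}&0&\text{none}\\
\CP\setminus D^4&3/4&\text{copies of }SO(3)&1&h\\
\bCP\setminus D^4&1/4&S^2&0&h\\
D^2\times S^2&1&\text{of dimension }5&1&S,\ \Sigma
\end{array}
\]
In each row, $\dim N_R$ is the rank of $Q_R$ plus twice the number of surfaces. Let $c_R\in\Z_2$ be the evaluation on $N_R$ of the product of the Euler class of $Q_R$ and the classes $\mu$ of these surfaces.

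The last row requires an explanation. For $S$ we use the canonical determinant section $s_S$, which is non-zero near the trivial connection. Its zero set in $N_R$ is compact when $g\neq\pm1$. Indeed, if the unit of energy bubbles off, then all the limiting connections are flat, and the limit $g$ is central. If it escapes down the end, then the connections converge to the trivial one near $S$. So we can use the compactly supported Euler class defined by $s_S$. The class $\mu(\Sigma)$ is defined using the disc $\Sigma\cap R$ and the framing at infinity. The same compactness holds along a generic path of non-central limits $g$. Hence $c_R$ does not depend on $g$.

\begin{lemma}\label{lem cap}
There is a chain map $\Phi^\circ(z)$, depending only on $W^\circ$ and its data, with the following property. Suppose that filling $W^\circ$ with caps gives a good cobordism. Its map, with $z$ and the surfaces of the table inserted, is chain homotopic to $\big(\prod_R c_R\big)\Phi^\circ(z)$. If a surface $h$ is omitted, the map is null-homotopic.
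\end{lemma}

\begin{proof}
Compactify the moduli spaces of $W^\circ$ by treating energy lost down an additional end as bubbles at infinity. These have no parameters, so (\ref{eq strata}) remains true. On the additional ends, (\ref{eq W}) and positive scalar curvature give $\|\chi\phi\|\le C\|D(\chi\phi)\|$ for every instanton. Hence Lemma \ref{lem spinor} remains true. We can therefore choose generic admissible data and define $\Phi^\circ(z)$ by counting cascades. These cascades have non-central limits on $S^1\times S^2$. By genericity, their limits are regular values for the cap.

Now attach the caps with necks of length $T\in[T_0,\infty)$, keeping $q$ unchanged. Extend the data of $W^\circ$ to this family by the procedure of Proposition \ref{prop complex}. We require the data to converge to those of $W^\circ$, with no mass on the caps or necks, along sequences with $T\to\infty$ which converge on $W^\circ$. We also require the section for $S$ to converge to $s_S$. Nothing is required of the sections for $h$ and $\Sigma$. The estimate for $\chi\phi$ holds on all of a cap and its neck. So Lemmas \ref{lem spinor} and \ref{lem closed} show that the equations on $W^\circ$ pass to the limit.

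Consider a sequence of cascades with $T\to\infty$, and let $e\le0$ be their expected dimension for fixed $T$. The limiting energy on a cap and its neck is $\kappa_R$ plus an integer. This integer is non-negative. For the first three rows this is because energy is non-negative. For the last row, zero energy is excluded by $s_S$.

Regard any excess as bubbles at infinity on $W^\circ$. The limit is then a broken ideal cascade on $W^\circ$ of expected dimension $e$, or $e-2$ if a surface $h$ was omitted. By (\ref{eq codim}), there is no such sequence if $e<0$ or if $h$ was omitted. Otherwise, the limit is one of the cascades counted by $\Phi^\circ(z)$, and there is no excess energy. On each cap the connections then converge in $N_R$. For the last row this follows from the compactness argument above.

By gluing, the ambient space near these limits is identified with $\Omega\times\prod N_R$, where $\Omega$ is a small ambient neighbourhood of the cascade on $W^\circ$. For the last row we use only a neighbourhood of $s_S^{-1}(0)$ in $N_R$. Apply Lemma \ref{lem closed} on this product, now retaining the spinors on the caps. As $T\to\infty$, the cokernel bundle converges to $Q^\circ\oplus\bigoplus Q_R$, and $\psi(v)$ converges to $(\psi^\circ(v),0)$. The equations on $\Omega$ have one transverse zero. So for large $T$, the number of nearby cascades is the product of the Euler numbers on the caps, which is $\prod c_R$.

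In particular, the zero-dimensional spaces of the family have bounded $T$, and define a map $H$. Truncating each one-dimensional space at large $T$ shows that $H$ is the required homotopy.
\end{proof}

\noindent
{\it Proof of Proposition \ref{prop cap}.}
Clearly $c_R=1$ for $D^4$ and $S^1\times D^3$, so $\Phi_W(z)=\Phi^\circ(z)$. It remains to show that $c_R=1$ for the other caps.

For $\CP$, the unframed moduli space with instanton number $3/4$ has an odd number of points \cite[Proposition 7.1]{K}. Let $\lambda$ be the non-trivial real line bundle on $SO(3)$, and put $t=w_1(\lambda)$. On each orbit we have $\mathbb E=E\otimes\lambda$ and $Q_R=\lambda$. Since $c_1(E)\cdot h$ is odd, $\mu(h)\equiv t^2$. Hence $c_R=\langle t^3,[SO(3)]\rangle=1$.

For $\bCP$, the space $N_R$ is the orbit $S^2$ of the reducible instanton $L_1\oplus L_2$ with $c_1(L_1)-c_1(L_2)$ a generator. There $\mathbb E=(L_1\boxtimes\mathcal O(1))\oplus(L_2\boxtimes\mathcal O(-1))$, so $\langle\mu(h),[S^2]\rangle=\pm1$. This proves (1).

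The constant for $D^2\times S^2$ can now be found from one example. Take $W=(S^3\times[0,1])\#2\CP$, and let $z$ be its two generators. Then $\Phi_W(z)\ne0$, by (1) and Lemma \ref{lem product}. Surgery on a trivial loop, with the odd framing, gives $W'=W\#\CP\#\bCP$. In terms of the new generators $h,\bar h$, we may take $[S]=h-\bar h$ and $[\Sigma]=h$. By Lemma \ref{lem linear} and (1),
\[
\Phi_{W'}(z,S,\Sigma)=\Phi_{W'}(z,h,h)+\Phi_{W'}(z,\bar h,h)=0+\Phi_W(z).
\]
So $c_R=1$, which proves (2).
\qed

\begin{definition}\label{def stab}
If $W$ is not good, we put $\Phi_W(z):=\Phi_{W\#2\CP}(z,h_1,h_2)$.
\end{definition}

By Proposition \ref{prop cap}, the same equation holds when $W$ is good.

\subsection{Gluing formula}

We now prove Theorem \ref{thm glue}. The manifold $X$ is a good cobordism from $\emptyset$ to $\emptyset$, and $C(\emptyset)$ has zero differential. Stabilize the pieces as in Definition \ref{def stab} if necessary. Proposition \ref{prop cap}, Lemma \ref{lem linear} and Proposition \ref{prop complex} give
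\[
\Phi_X(x_0,\dots,x_d)=\sum_J\Phi_{X_1}(x''_{J^c})\,\Phi_{X_0}(x'_J).
\]
So it suffices to identify $[\Phi_X(x_0,\dots,x_d)\mathbf 1]_P$ with $\Psi_X^{u_1}(x_1,\dots,x_d)$.

The framed moduli space $N$ of $P$ is an $SO(3)$-bundle $\pi:N\to M_P$, of dimension $2d+4$. The coefficient in question counts the common zeros of $\psi$ and $s_0,\dots,s_d$ on $N\times\mathbb{RP}^{r-2}$.

For $s_1,\dots,s_d$, take the pull-backs of the sections which define $\Gamma$. They are defined when no bubble lies near the corresponding surface. After rescaling, we can extend them by zero to $U_i$. The usual dimension count \cite{S1} shows that the intersection of the sets $s_i^{-1}(0)\cup(\bN\setminus U_i)$, for $1\le i\le d$, is the compact manifold $\pi^{-1}(\Gamma)$. A small generic perturbation of the data therefore gives the count
\[
\big\langle w_r(Q\otimes\mathcal O(1))\,\mu(x_0),[\pi^{-1}(\Gamma)\times\mathbb{RP}^{r-2}]\big\rangle
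=\big\langle w_2(-\Ind D)\,\mu(x_0),[\pi^{-1}(\Gamma)]\big\rangle .
\]
Here we used that $Q$ is stably equivalent to $-\Ind D$.

Lift each circle in $\Gamma$ to a path of connections, and identify its ends by a gauge transformation of determinant one. This gives a family $E_\Gamma$ of bundles, and an identification $\pi^{-1}(\Gamma)=\Gamma\times SO(3)$ under which $\mathbb E=E_\Gamma\otimes\lambda$. Thus $-\Ind D=V\otimes\lambda$, where $V$ is a virtual bundle on $\Gamma$ with $w_1(V)=u_1$. Its rank $\rho$ is even, because $c_2(P)$ is even. Since $x_0$ has odd square,
\[
\mu(x_0)\equiv t^2,\qquad
w_2(V\otimes\lambda)=(\rho-1)\,u_1t+\binom{\rho}{2}t^2 .
\]
The product is $u_1t^3$, which evaluates to $\langle u_1,[\Gamma]\rangle$. This completes the proof.
\qed

\section{Calculation of the Floer homology}\label{s calc}

We use two theorems of C. T. C. Wall \cite{W1,W2}. The first says that, for $n\ge2$, every automorphism of the intersection form of $n(\CP\#\bCP)$ is induced by a diffeomorphism. The second implies that a closed simply connected 4-manifold becomes diffeomorphic to a connected sum of copies of $\CP$ and $\bCP$ after adding sufficiently many copies of both.

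\subsection{The trace of a surgery}

Every homology 3-sphere $Y$ is obtained by surgery, with framings $\pm1$, on a link in $S^3$ whose linking numbers vanish \cite{Ma}. Add to this link four split unknots, two with each framing. Let $V$ be the trace of the surgery, a cobordism from $S^3$ to $Y$, and let $\bar V$ be its reverse. Both are good. Let $x_1,\dots,x_n$ and $\bar x_1,\dots,\bar x_n$ be the bases of $H_2(V)$ and $H_2(\bar V)$ given by the handles.

For $I\subset\{1,\dots,n\}$, define
\[
G_I:\cI(S^3)\longrightarrow\cI(Y),\qquad F_I:\cI(Y)\longrightarrow\cI(S^3)
\]
as follows. The map $G_I$ is $\Phi_V$ with the classes $x_i$, $i\notin I$, inserted. The map $F_I$ is $\Phi_{\bar V}$ with $\bar x_i$ inserted once for $i\notin I$, and twice for $i\in I$.

\begin{proposition}\label{prop trace}
The maps $G_\emptyset$ and $F_\emptyset$ are isomorphisms.
\end{proposition}

\begin{proof}
We compose the two cobordisms in both orders.

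The composite $V\cup_Y\bar V$ is obtained from $S^3\times[0,1]$ by surgeries on loops, and is therefore diffeomorphic to $(S^3\times[0,1])\#\,n(\CP\#\bCP)$. By Wall's first theorem, we may suppose that $x_i,\bar x_i$ are the standard generators. Proposition \ref{prop cap} (1) and Lemma \ref{lem product} show that
\begin{equation}\label{eq FG}
F_\emptyset G_\emptyset\ \text{ is an isomorphism},\qquad
F_JG_I=0\quad(I\ne\emptyset,\ J\text{ arbitrary}).
\end{equation}
The second statement holds because, for $i\in I$, no class is inserted on the summand generated by $x_i$.

The other composite $W'=\bar V\cup_{S^3}V$ is obtained from $Y\times[0,1]$ by surgery on the dual link: each 2-handle and its mirror image form a copy of $D^2\times S^2$. The four split unknots contribute summands $\CP\#\bCP$, with generators $x_i,\bar x_i$. For any other component, the sphere $S_i$ of the surgery represents $\pm x_i\pm\bar x_i$. The dual link also has vanishing linking numbers, so this component has a Seifert surface in $Y$ missing the others. Together with the core of the handle of $\bar V$, it gives a surface $\Sigma_i$ as in Proposition \ref{prop cap} (2), representing $\pm\bar x_i$.

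Insert $x_i,\bar x_i$ for the four unknots, and $S_i,\Sigma_i$ for the other components. Call the resulting map $u$. Apply Proposition \ref{prop cap} (2) to undo the surgeries one at a time, and then apply (1) to remove the four pairs of summands. This shows that $u$ is the map of the product cobordism. By Lemma \ref{lem product}, it is an isomorphism.

On the other hand, the pair $(S_i,\Sigma_i)$ expands mod 2 as $(x_i,\bar x_i)+(\bar x_i,\bar x_i)$. By Lemma \ref{lem linear} and the composition law,
\begin{equation}\label{eq u}
u=\sum_J G_JF_J ,
\end{equation}
where $J$ runs over the sets of components other than the four unknots. For $I\neq\emptyset$, equations (\ref{eq FG}) and (\ref{eq u}) give $uG_I=0$, and hence $G_I=0$. This argument applies to any generic choices at the two ends of $V$. So (\ref{eq u}) reduces to $u=G_\emptyset F_\emptyset$. Thus $G_\emptyset$ is surjective, and it is injective by (\ref{eq FG}). By (\ref{eq FG}) again, $F_\emptyset$ is an isomorphism.
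\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

By Definition \ref{def stab}, we may suppose that $W$ is good and that $b^+(W)\ge2$. At each non-empty end, compose $W$ with a trace $V$ or $\bar V$, with its basis inserted. At each empty end, compose with a ball. These maps are isomorphisms, by Proposition \ref{prop trace} and Lemma \ref{lem product}. So we may suppose that both ends are $S^3$.

Choose loops generating $\pi_1(W)$. They are null-homologous. Surgery on each adds two basis elements $S,\Sigma$ to $H_2$, and by Proposition \ref{prop cap} (2) inserting them leaves the map unchanged. So we may suppose that $W$ is simply connected. By Wall's second theorem and Proposition \ref{prop cap} (1), we may further suppose that $W$ is a connected sum of $S^3\times[0,1]$ with $b$ copies of $\CP$ and $\bCP$, at least three of which are $\CP$. None of these steps changes $b_2-m$, or whether the inserted classes form a basis mod 2.

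Expand the inserted classes in the standard generators $h_1,\dots,h_b$. By Proposition \ref{prop cap} (1), a monomial which omits a generator contributes zero. If $m<b$, every monomial does so. If $m=b$, only $\Phi_W(h_1,\dots,h_b)$ remains, and this is an isomorphism. Its coefficient is the permanent of the matrix expressing the $x_i$ in terms of the $h_j$. Mod 2 this equals the determinant, which proves the theorem.
\qed

\subsection{Proof of Corollary \ref{cor ss}}

Filter $C(Y)$ by $p$. Flow lines in $B$ alone cancel in pairs. Any other cascade from $a$ to $b$ gives, on forgetting $B$ and the equations $\psi=0$, a cascade of framed instantons. These form a space of dimension $p(a)-p(b)-1$. So $\partial$ lowers $p$ by at least one.

If $p(a)-p(b)=1$, the framed cascades are isolated. Over each of them, we count the zeros of a section of $\mathcal O(1)^{\oplus r}$ on $\mathbb{RP}^r$, where $r$ is the total rank of the cokernels. This count is $1$ mod 2. Hence, in each total degree, the leading part of $\partial$ is the Morse--Bott differential of framed instanton homology. This identifies $E^2$. The filtration is complete and exhaustive, with finite-dimensional graded pieces, so the spectral sequence converges to $\cI(Y)$.

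The maps of Lemma \ref{lem product} preserve this filtration, by the same dimension count, and they are invertible on the associated graded groups. Changing $r_W$ by one shifts the total degree by one. Changing the instanton number of $E$ by one shifts $p$ by eight. It follows that $\dim E^\infty_p$ is independent of the total degree and is $8$-periodic in $p$.

Finally, $G_\emptyset$ and $F_\emptyset$ raise $p$ by at most a constant. So does the inverse of $F_\emptyset G_\emptyset$, which is the triangular map of a product cobordism on $C(S^3)$. Hence both $G_\emptyset$ and its inverse raise $p$ by at most a constant. In each total degree, $C(S^3)$ has one generator for every eight values of $p$. Therefore the sum of $\dim E^\infty_p$ over $8k$ consecutive values of $p$ is $k+O(1)$. By periodicity, the sum over one period is $1$.
\qed

\begin{thebibliography}{MMR}

\bibitem[AMR]{AMR} S. Akbulut, T. Mrowka and Y. Ruan, \emph{Torsion classes and a universal constraint on Donaldson invariants for odd manifolds}, Trans. Amer. Math. Soc. 347 (1995), 63--76.

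\bibitem[AB]{AB} D. M. Austin and P. J. Braam, \emph{Equivariant Floer theory and gluing Donaldson polynomials}, Topology 35 (1996), 167--200.

\bibitem[DLM]{DLM} A. Daemi, X. Liu and M. Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[Di]{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Connections, cohomology and the intersection forms of 4-manifolds}, J. Differential Geom. 24 (1986), 275--341.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{2-torsion instanton invariants}, J. Amer. Math. Soc. 6 (1993), 299--339.

\bibitem[Fra]{Fra} U. Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. 2004, 2179--2269.

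\bibitem[Fr]{Fr} K. A. Fr{\o}yshov, \emph{Mod 2 instanton homology and 4-manifolds with boundary}, preprint, 2023.

\bibitem[K]{K} D. Kotschick, \emph{$SO(3)$-invariants for 4-manifolds with $b_2^+=1$}, Proc. London Math. Soc. 63 (1991), 426--448.

\bibitem[KM1]{KM1} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[KM2]{KM2} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011), 835--918.

\bibitem[La]{La} T. Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, preprint, 2019.

\bibitem[Ma]{Ma} S. V. Matveev, \emph{Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987), 268--278.

\bibitem[ME]{ME} M. Miller Eismeier, \emph{Equivariant instanton homology}, arXiv:1907.01091.

\bibitem[MMR]{MMR} J. W. Morgan, T. Mrowka and D. Ruberman, \emph{The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants}, International Press, 1994.

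\bibitem[PT]{PT} V. Ya. Pidstrigach and A. N. Tyurin, \emph{Invariants of the smooth structure of an algebraic surface arising from the Dirac operator}, Russian Acad. Sci. Izv. Math. 40 (1993), 267--351.

\bibitem[S1]{S1} H. Sasahira, \emph{An $SO(3)$-version of 2-torsion instanton invariants}, J. Math. Sci. Univ. Tokyo 15 (2008), 257--289.

\bibitem[S2]{S2} H. Sasahira, \emph{Floer homology for 2-torsion instanton invariants}, arXiv:0811.0644.

\bibitem[S3]{S3} H. Sasahira, \emph{Instanton Floer homology for lens spaces}, arXiv:1009.0331.

\bibitem[T]{T} C. H. Taubes, \emph{$L^2$ moduli spaces on 4-manifolds with cylindrical ends}, International Press, 1993.

\bibitem[W1]{W1} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964), 131--140.

\bibitem[W2]{W2} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. 39 (1964), 141--149.

\end{thebibliography}

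\end{document}
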